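\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{Thx}{Theorem}
\renewcommand{\theThx}{\Alph{Thx}}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Fact}[Prop]{Fact}
\theoremstyle{definition}
\newtheorem{Question}[Prop]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cG}{\mathcal G}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\per}[1]{\langle #1\rangle}

\begin{document}
\title{Symbolic models, critical entropy, and the size\\ of the simplex of invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the symbolic case of Downarowicz's realization problem: when can a Choquet simplex, together with prescribed isomorphism types of all its elements, be the set of invariant measures of a subshift? The entropy function has to be finite and upper semicontinuous. We prove that this condition is sufficient exactly for the simplices with countably many extreme points. On every other simplex it is insufficient, already for minimal Cantor systems. The obstruction comes from K-automorphisms for which, in every finite generator, the past and the future share an almost linear amount of information. It also shows that no subshift and no $C^\infty$ diffeomorphism of entropy $h>0$ carries all K-automorphisms of entropy $h$, and that the equilibrium states of any continuous potential on such a system omit some K-automorphism as a factor.
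\end{abstract}

\tableofcontents

\section{Introduction}

The set $M(X)$ of invariant measures of a topological system $(X,T)$\footnote{Here $T$ is a homeomorphism of a compact metrizable space. Subshifts have finite alphabets, simplices are metrizable Choquet simplices, faces are closed, countable sets may be finite, and logarithms are to base $2$.} is a simplex, and each of its points comes with a measure-preserving automorphism. Downarowicz \cite{Do1,Do2} calls a structure of this kind an \emph{assignment}. Thus an assignment $\Phi$ on a simplex $K$ attaches an ergodic automorphism to each point of the extreme boundary $\ex K$. To an arbitrary $p\in K$ it attaches the automorphism with ergodic decomposition $\int\Phi(e)\,d\xi_p(e)$, where $\xi_p$ is the probability on $\ex K$ with barycenter $p$. We call $\Phi$ \emph{aperiodic} if all its values are aperiodic. A system $(X,T)$ \emph{realizes} $\Phi$ if there is an affine homeomorphism $\iota\colon K\to M(X)$ such that $(X,\iota(p),T)$ is isomorphic to $\Phi(p)$ for all $p$. Two systems that realize the same assignment are \emph{models} of one another.

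The problem is to describe the assignments that are realized in a given class of systems; see \cite{DJLQ} for an account. For Cantor systems much is known. Kornfeld and Ormes \cite{KO} proved that there is no restriction at all on a countable family of aperiodic ergodic automorphisms. Further realization theorems are in \cite{Do1,Do2,DJLQ}. These results allow infinite entropy, and they produce zero-dimensional systems which need not be expansive. For subshifts there is a classical restriction:
\begin{equation}\label{usc}
\text{the function $h_\Phi(p):=h(\Phi(p))$ is finite and upper semicontinuous.}
\end{equation}
Downarowicz and Serafin \cite{DS1} showed that it is the only restriction on the pair $(K,h_\Phi)$. When $K$ is a point, it is the only restriction on an aperiodic $\Phi$ itself, by the Jewett--Krieger theorem. It is therefore natural to ask whether \eqref{usc} characterizes the aperiodic assignments realized by subshifts.\footnote{This is the symbolic case of the problem discussed in \cite{DJLQ}. We do not know of a place where it has been stated separately.} We determine for which simplices this is so.

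\begin{Thx}[see Sections~\ref{s:uncountable} and~\ref{s:countable}]\label{t:A}
For a simplex $K$, the following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item The set $\ex K$ is countable.
\item Every aperiodic assignment on $K$ satisfying \eqref{usc} is realized by a subshift.
\item Every minimal Cantor system with simplex $K$ and with a finite, upper semicontinuous entropy function has a model which is a subshift.
\item Every system as in {\rm (iii)} has an asymptotically $h$-expansive model.\footnote{This class contains all subshifts, all expansive homeomorphisms and all $C^\infty$ diffeomorphisms of compact manifolds; see Fact~\ref{f:ahe}.}
\end{enumerate}
\end{Thx}

The implication (i)$\Rightarrow$(ii) is a symbolic version of the Kornfeld--Ormes theorem. In the opposite direction, a counterexample can be as regular as one might wish.

\begin{Thx}\label{t:B}
For each $0<h<\infty$ there is a minimal Cantor system whose ergodic measures form a compact set and all yield K-automorphisms of entropy $h$, and which has no asymptotically $h$-expansive model.
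\end{Thx}

By Hochman's theorem \cite{Ho}, this system has a finite Borel partition which generates for all its invariant measures at once. So the only thing that cannot be achieved is continuous dependence of the resulting process on the measure.

\subsection{Universality at the critical entropy}

By Krieger's theorem, a mixing shift of finite type of entropy $h$ carries every aperiodic ergodic automorphism of entropy strictly less than $h$. Many other systems have this property, see e.g.\ \cite{QS}. Can some system of entropy $h$ carry also all those of entropy equal to $h$? For $h=0$ this was asked by B.~Weiss, and Serafin \cite{Se} proved that none can. For $h>0$, on the contrary, Downarowicz and Serafin \cite{DS2} constructed zero-dimensional systems which do. We show that such a system is never expansive or smooth.

\begin{Thx}\label{t:C}
Let $(X,T)$ be asymptotically $h$-expansive.
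\begin{enumerate}[{\rm (i)}]
\item For each $\varphi\in C(X)$ there are K-automorphisms of arbitrarily small entropy which are not factors of any equilibrium state of $\varphi$.
\item If $h_{\rm top}(T)>0$, then there is a K-automorphism of entropy $h_{\rm top}(T)$ which is not a factor of any invariant measure on $X$.
\end{enumerate}
\end{Thx}

\subsection{Information shared by the past and the future}

Let $\kappa$ be the law of a finite-valued stationary process, and let $H_n(\kappa)$ be the entropy of $n$ consecutive symbols. Then
$$
I_n(\kappa):=2H_n(\kappa)-H_{2n}(\kappa)
$$
is the mutual information of two adjacent blocks of length $n$. It is always $o(n)$, and it depends on the generator. All our negative results rest on the fact that no change of generator can improve the bound $o(n)$ in a uniform way.

\begin{Thx}\label{t:D}
For every sequence $s(n)=o(n)$ there are K-automorphisms $R$ of arbitrarily small entropy with the following property. Whenever $R$ is a factor of a finite-valued stationary process with law $\kappa$, we have $I_n(\kappa)>s(n)$ for infinitely many $n$.
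\end{Thx}

Our automorphisms read a scenery at a random speed. Skew products of this type go back to Meilijson \cite{Me}, and sceneries made of words which remain distinguishable after insertions and deletions go back to Feldman \cite{Fe}. We need exponentially many such words at each level, and we obtain them by a greedy choice that is standard in coding theory, cf.\ \cite{SZ}. The closest earlier use of mutual information is in Austin's work \cite{Au} on random walks in random sceneries, where an isomorphism invariant is extracted from $I_n$ at the scale $\sqrt n$. In zero entropy, the corresponding role is played by slow entropy \cite{KT}.

\section{Preliminaries}

\subsection{Known results}

We write $\sigma$ for the shift on any sequence space. A face of $M(X)$ is \emph{aperiodic} if it contains no measure carried by a periodic orbit. We identify a face with the assignment that it carries.

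\begin{Fact}[{\cite[Theorem 4.1]{Do2}, \cite{Do1}}]\label{f:face}
Every aperiodic face of $M(X)$, where $X$ is zero-dimensional, is realized by a minimal Cantor system.
\end{Fact}

\begin{Fact}[\cite{DS1}]\label{f:DS}
Every simplex is affinely homeomorphic to $M(Y)$ for a minimal subshift $Y$ of zero entropy.
\end{Fact}

The following properties of asymptotic $h$-expansiveness \cite{Mi} are all that we use; see also \cite{Do3}.

\begin{Fact}\label{f:ahe}
\begin{enumerate}[{\rm (a)}]
\item Expansive homeomorphisms and $C^\infty$ diffeomorphisms of compact manifolds are asymptotically $h$-expansive {\rm\cite{Mi,Buz}}.
\item An asymptotically $h$-expansive system has a finite, upper semicontinuous entropy function. It is the image of a subshift under a factor map that preserves the entropy of every invariant measure {\rm\cite{Mi,BFF}}.
\item An inverse limit of subshifts is asymptotically $h$-expansive if the entropies of the projections of an invariant measure converge uniformly in the measure {\rm\cite{BFF}}.
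\item An aperiodic, zero-dimensional, asymptotically $h$-expansive system is the image of a subshift under a factor map that is bijective on invariant measures and is an isomorphism for each of them {\rm\cite{Bur}}.
\end{enumerate}
\end{Fact}

\begin{Fact}[\cite{Kr1,Kr2}]\label{f:Kr}
\begin{enumerate}[{\rm (a)}]
\item An aperiodic ergodic automorphism $R$ is isomorphic to an invariant measure on any mixing shift of finite type whose entropy is greater than $h(R)$.
\item For every subshift $Y$ and every $N$ there is a clopen set which is visited by every non-periodic orbit, always with gaps of at least $N$. If $Y$ is aperiodic, the gaps are bounded.
\end{enumerate}
\end{Fact}

A set-valued map $\Psi$ on $K$ is \emph{affine} if $t\Psi(p)+(1-t)\Psi(q)\subset\Psi(tp+(1-t)q)$ for all $p,q\in K$ and $0\le t\le1$.

\begin{Fact}[Lazar \cite{La}]\label{f:La}
Let $\Psi$ be an affine, lower semicontinuous map from a simplex $K$ to the nonempty closed convex subsets of a Fr\'echet space. Then every continuous affine selection of $\Psi$ on a face of $K$ extends to a continuous affine selection on $K$.
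\end{Fact}

\subsection{Faces and long blocks}

\begin{Lemma}\label{l:emb}
Let $\iota\colon K\to M(X)$ be continuous and affine. If $\iota$ maps $\ex K$ injectively into the set of ergodic measures, then $\iota$ is a homeomorphism onto a face.
\end{Lemma}

\begin{proof}
The ergodic decomposition of $\iota(p)$ is $\iota_*\xi_p$. It determines $\xi_p$, so $\iota$ is injective. If $\iota(p)=t\kappa+(1-t)\kappa'$ with $t>0$, then the ergodic decomposition of $\kappa$ is concentrated on $\iota(\ex K)$. Hence $\kappa\in\iota(K)$.
\end{proof}

Let $\fC$ be a compact zero-dimensional alphabet. We metrize $M(\fC^\Z)$ by
$$
d(\kappa,\kappa')=\sum_{j\ge1}2^{-j}|\kappa(C_j)-\kappa'(C_j)|\le1,
$$
where $(C_j)$ lists the clopen sets. For a word $w$, let $\per w$ be the invariant measure on the orbit of the sequence $\ldots www\ldots$.

A \emph{cutting} of a stationary process is a random partition of $\Z$ into finite intervals, jointly stationary with the process. Let $W$ be the word on the interval which contains $0$. By stationarity, the position of $0$ in this interval is uniform given $W$. Consequently, if the process has law $\kappa$ and all the intervals have length at least $N$, then
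\begin{equation}\label{cut}
\text{the $\ell$-block distributions of $\kappa$ and $\EE\per W$ differ by at most $2\ell/N$}
\end{equation}
in the total variation norm.

\begin{Lemma}\label{l:blocks}
Let $B$ be finite, let $F$ be a face of $M(B^\Z)$, let $V\supset F$ be open, and let $\eta>0$. There is $N$ such that $\PP(\per W\notin V)<\eta$ for every process with law in $F$ and every cutting of it into intervals of length at least $N$.
\end{Lemma}

\begin{proof}
Otherwise, take counterexamples with $N\to\infty$, and let $\Pi$ be a limit point of the distributions of $\per W$. Then $\Pi(V^c)\ge\eta$. By \eqref{cut}, the barycenter of $\Pi$ lies in $F$. Since $F$ is a closed face, $\Pi(F)=1$, a contradiction.
\end{proof}

\section{A Cantor family of K-automorphisms. Proofs of Theorems~\ref{t:C} and~\ref{t:D}}

\subsection{A tree of dictionaries}

For words $u,v$, let $L(u,v)$ be the length of their longest common subsequence. Then $\ed(u,v):=|u|+|v|-2L(u,v)$ is the least number of insertions and deletions that turn $u$ into $v$, so $\ed$ is a metric. A \emph{subword} always consists of consecutive letters.

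Let $\mathcal T$ be the tree of finite sequences of positive integers. To each $a\in\mathcal T$ we will attach a set $D_a$ of $2^{r_a}$ words of a common length $n_a$ over a finite alphabet $\Lambda$. We start with $D_\emptyset=\Lambda$, $n_\emptyset=1$ and $r_\emptyset=2^{10}$. Let $Z_a$ be the subshift of all concatenations of words from $D_a$. Let $\zeta_a$ be the law of an independent, uniformly distributed concatenation, shifted by a uniform element of $\{0,\dots,n_a-1\}$. This measure is ergodic.

\begin{Lemma}\label{l:dict}
The sets $D_a$ can be chosen so that the following holds whenever $a$ has length $k$ and $b=ai$. We have $r_b\ge\max(i,2^{k+11})$ and $D_b\subset (D_a)^{r_b}$, so that $n_b=r_bn_a$. Moreover:
\begin{enumerate}[{\rm (a)}]
\item every invariant measure on $Z_b$ is within $2^{-k-i}$ of $\zeta_a$;
\item each word of $D_b$, viewed as a word over $D_a$, uses each letter at most $2r_b/|D_a|$ times;
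\item distinct words of $D_b$, viewed as words over $D_a$, have no common subsequence of length $\ge4r_b/r_a$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Call $w\in(D_a)^r$ \emph{typical} if $d(\per w,\zeta_a)<2^{-k-i-1}$ and $w$ uses each element of $D_a$ at most $2r/|D_a|$ times. Take $r$ large. By the law of large numbers, at least half of the words are typical. By \eqref{cut}, every set of typical words satisfies (a).

Put $\ell=\lceil4r/r_a\rceil$. The number of words in $(D_a)^r$ having a common subsequence of length $\ell$ with a given one is at most
$$
\binom r\ell^2|D_a|^{r-\ell}\le4^r\,2^{-4r}|D_a|^r=4^{-r}|D_a|^r.
$$
A greedy choice therefore gives at least $4^r/2\ge2^r$ typical words satisfying (c). We keep $2^r$ of them and put $r_b=r$.
\end{proof}

\begin{Lemma}\label{l:sep}
If $u,u'$ are subwords of distinct elements of $D_a$ and $|u|,|u'|\ge n_a/5$, then $\ed(u,u')>n_a/4$.
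\end{Lemma}

\begin{proof}
Put $\delta_k=2^{-k-5}$ and $c_k=\sum_{j<k}\delta_j\le1/16$. We claim that if $a$ has length $k$, then arbitrary subwords $u,u'$ of distinct elements of $D_a$ satisfy
\begin{equation}\label{lcs}
L(u,u')\le c_k(|u|+|u'|)+\delta_kn_a.
\end{equation}
This gives the lemma, since $\frac78\cdot\frac25-\frac1{16}>\frac14$.

For $k=0$ the left side of \eqref{lcs} vanishes. Assume \eqref{lcs} for $a$, let $b=ai$, and let $u,u'$ be subwords of distinct words $w,w'\in D_b$. The $D_a$-blocks of $w$ and $w'$ divide $u$ and $u'$ into $p\le|u|/n_a+2$ and $p'\le|u'|/n_a+2$ pieces. Fix an order-preserving matching which realizes $L(u,u')$. Call a pair $(j,j')$ \emph{linked} if some letter in the $j$-th piece of $u$ is matched with a letter in the $j'$-th piece of $u'$. The linked pairs form a chain in the product order, so there are at most $p+p'$ of them.

For each linked pair, take the shortest subwords of $u$ and $u'$ which contain the letters matched within this pair. The subwords belonging to different pairs are disjoint. By \eqref{lcs}, the linked pairs whose two pieces lie in different elements of $D_a$ account for at most
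$$
c_k(|u|+|u'|)+\delta_kn_a(p+p')\le c_{k+1}(|u|+|u'|)+4\delta_kn_a
$$
matches.

Among the other linked pairs, choose a maximal family in which no piece is used twice. It gives a common subsequence of $w$ and $w'$ over $D_a$, so it has fewer than $4r_b/r_a$ members. By maximality, each remaining match involves a piece used by this family. So there are at most $8r_bn_a/r_a$ such matches. Finally,
$$
4\delta_kn_a+\frac{8r_bn_a}{r_a}=\Big(\frac{4\delta_k}{r_b}+\frac8{r_a}\Big)n_b\le\delta_{k+1}n_b,
$$
because $r_a\ge2^{k+10}$ and $r_b\ge2^{k+11}$.
\end{proof}

Let $E$ be the set of all finite or infinite sequences of positive integers. Identifying a sequence with the set of its finite initial segments, we view $E$ as a closed subset of $\{0,1\}^{\mathcal T}$. It has no isolated points, so it is a Cantor set. Note that $ai\to a$ as $i\to\infty$.

If $e\in E$ is infinite, then by Lemma~\ref{l:dict}(a) the subshift $\bigcap_kZ_{e|k}$ has a unique invariant measure, which we denote by $\zeta_e$. Thus an ergodic measure $\zeta_e$ is defined for every $e\in E$. If $e$ begins with $ai$, then $\zeta_e$ is carried by $Z_{ai}$, so $d(\zeta_e,\zeta_a)\le2^{-|a|-i}$. It follows that the map $e\mapsto\zeta_e$ is continuous.

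\subsection{Reading the scenery at a random speed}

Fix $0<\theta<1/4$. Let $\omega=(\omega_t)_{t\in\Z}$ be independent $\{0,1\}$-valued variables with $\PP(\omega_t=1)=\theta$, and let $z$ be independent of $\omega$, with law $\zeta_e$. Put
$$
T_e(\omega,z):=(\sigma\omega,\sigma^{\omega_0}z),\qquad
Q(\omega,z):=\begin{cases}z_0&\text{if }\omega_0=1,\\ *&\text{if }\omega_0=0.\end{cases}
$$
The $Q$-name of a point determines $\omega$, and after the stars are erased it spells $z$. So $Q$ is a generator and
\begin{equation}\label{small}
h(T_e)\le H(\theta)+\theta\log|\Lambda|,
\end{equation}
where $H(\theta)$ is the entropy of the vector $(\theta,1-\theta)$. The law of the $Q$-process is continuous in $e$. Hence $e\mapsto h(T_e)$ is upper semicontinuous.

The next lemma is a case of Meilijson's theorem \cite{Me}.

\begin{Lemma}\label{l:K}
Each $T_e$ is a K-automorphism.
\end{Lemma}

\begin{proof}
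Let $\mathcal A$ be the sigma-algebra generated by $z$ and $(\omega_t)_{t\ge0}$, and put $z^{(n)}=\sigma^{\omega_0+\dots+\omega_{n-1}}z$. Then $T_e^{-n}\mathcal A\subset\mathcal A$ is generated by $z^{(n)}$ and $(\omega_t)_{t\ge n}$, while $T_e^n\mathcal A$ increases to the whole sigma-algebra. The functions $G=g(\omega_0,\dots,\omega_{m-1})f(z^{(m)})$ span a dense subspace of $L^2(\mathcal A)$. Since $z^{(n)}$ is independent of $\omega$, for $n\ge m$ we have
$$
\EE(G\,|\,T_e^{-n}\mathcal A)=\EE g\cdot(P^{n-m}f)(z^{(n)}),\quad\text{where }Pf=(1-\theta)f+\theta f\circ\sigma^{-1}.
$$
By the spectral theorem and the ergodicity of $\zeta_e$, we have $P^nf\to\int f\,d\zeta_e$ in $L^2$. So $\bigcap_nT_e^{-n}\mathcal A$ is trivial.
\end{proof}

\begin{Prop}\label{p:info}
Let $e\in E$ be infinite, and let $T_e$ be a factor of a finite-valued stationary process $x$ with law $\kappa$. Then every sufficiently long initial segment $a$ of $e$ satisfies
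$$
I_n(\kappa)\ge\frac{r_a}{10},\qquad\text{where }n=n(a):=\Big\lfloor\frac{n_a}{4\theta}\Big\rfloor.
$$
\end{Prop}

\begin{proof}
We show that, with probability bounded from below, the same element of $D_a$ can be read both from $x_{[-n,0)}$ and from $x_{[0,n)}$. All the estimates are for sufficiently long $a$.

Regard $\omega$, $z$ and $Q$ as functions of $x$. Choose $\ell$ and a function $Q'$ of $x_{[-\ell,\ell]}$ such that $\PP(Q\ne Q')<10^{-4}\theta$. Let $u^-$ and $u^+$ be the $Q$-names on $[-n,0)$ and $[0,n)$, with the stars erased. Thus $u^-=z_{[-p,0)}$ and $u^+=z_{[0,p')}$, where $p$ and $p'$ are binomial with parameters $n,\theta$. Therefore
\begin{equation}\label{e1}
\PP\big(0.2\,n_a\le p,p'\le0.3\,n_a\big)\ge0.98.
\end{equation}
Let $v^-$ and $v^+$ be the $Q'$-names on $[-n+\ell,-\ell)$ and $[\ell,n-\ell)$, with the stars erased. They are functions of $x_{[-n,0)}$ and $x_{[0,n)}$, respectively. Each disagreement of $Q$ and $Q'$ costs at most one insertion and one deletion, so $\EE\ed(u^\pm,v^\pm)\le2\ell+10^{-4}n_a$. By Markov's inequality,
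\begin{equation}\label{e2}
\PP\big(\ed(u^-,v^-)\le n_a/8\text{ and }\ed(u^+,v^+)\le n_a/8\big)\ge0.98.
\end{equation}

Let $b$ be the initial segment of $e$ which follows $a$. Since $\zeta_e$ is carried by $Z_b$, we may enlarge the probability space so that $z$ has a cutting into words of $D_b$. This induces a cutting into words of $D_a$. Let $W\in D_a$ be the word which covers the coordinate $0$ of $z$, and let $J\in\{0,\dots,n_a-1\}$ be the position of this coordinate in $W$. Then $J$ is uniform, so
\begin{equation}\label{e3}
\PP(0.3\,n_a\le J\le0.7\,n_a)\ge0.39.
\end{equation}
Also, $\PP(W=w)\le2/|D_a|$ for each $w$, by Lemma~\ref{l:dict}(b).

Let $W^\pm$ be an element of $D_a$ which has a subword of length at least $n_a/5$ within distance $n_a/8$ of $v^\pm$. By Lemma~\ref{l:sep} there is at most one such element. If there is none, let $W^\pm$ be a fixed element of $D_a$. When the events in \eqref{e1}--\eqref{e3} all occur, $u^-$ and $u^+$ are subwords of $W$, and so $W^-=W^+=W$. This has probability at least $0.35$.

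Put $G=\{w\in D_a\colon\PP(W^+=w)\le|D_a|^{-1/2}\}$. Its complement has at most $|D_a|^{1/2}$ elements, so $\PP(W\notin G)\le2|D_a|^{-1/2}$. Hence the event $\{W^-=W^+\in G\}$ has probability $\alpha\ge1/3$. Under the product of the laws of $W^-$ and $W^+$, the same event has probability $\beta\le|D_a|^{-1/2}=2^{-r_a/2}$. Applying the data processing inequality twice, we get
$$
I_n(\kappa)\ge I(W^-;W^+)\ge\alpha\log\frac1\beta-1\ge\frac{r_a}6-1\ge\frac{r_a}{10}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:D}]
Fix $\theta$. We choose an infinite $e\in E$ term by term. Given an initial segment $a$, we have $n(ai)\to\infty$ as $i\to\infty$. So we can take $b=ai$ with
$$
s(n(b))<\frac{\theta}{3n_a}\,n(b)\le\frac{r_b}{12}.
$$
By Lemma~\ref{l:K} and Proposition~\ref{p:info}, $R=T_e$ has the required property. By \eqref{small}, its entropy is small if $\theta$ is small.
\end{proof}

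\subsection{The obstruction}

\begin{Prop}\label{p:obs}
Let $(X,T)$ be asymptotically $h$-expansive. Let $C\subset M(X)$ be a nonempty compact set such that the restriction of the entropy function to $C$ is continuous. Then for each $\theta$ there is $e\in E$ such that $T_e$ is not a factor of any $\mu\in C$.
\end{Prop}

\begin{proof}
By Fact~\ref{f:ahe}(b), we may replace $X$ by a subshift and $C$ by its preimage. The continuous functions $H_n/n$ decrease to the entropy function. By Dini's theorem, the convergence is uniform on $C$. Since $H_{2n}(\mu)\ge2nh(\mu)$, we obtain
$$
s(n):=\sup_{\mu\in C}I_n(\mu)\le2\sup_{\mu\in C}\big(H_n(\mu)-nh(\mu)\big)=o(n).
$$
It remains to choose $e$ for this sequence as in the proof of Theorem~\ref{t:D}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
(i) Since the entropy is upper semicontinuous, the equilibrium states of $\varphi$ form a nonempty compact set. On this set $h(\mu)+\int\varphi\,d\mu$ is constant, so Proposition~\ref{p:obs} applies.

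(ii) Apply (i) with $\varphi=0$, to get a K-automorphism $R$ with $h(R)<h_{\rm top}(T)$. Multiply it by a Bernoulli shift of entropy $h_{\rm top}(T)-h(R)$. An invariant measure having this product as a factor would be a measure of maximal entropy having $R$ as a factor.
\end{proof}

\section{Simplices with uncountably many extreme points}\label{s:uncountable}

\subsection{Proof of Theorem~\ref{t:B}}

By \eqref{small}, we can fix $\theta$ so that $g(e):=h-h(T_e)$ is positive on $E$. The function $g$ is lower semicontinuous, so $g=\sum_{i\ge1}g_i$ with continuous $g_i\colon E\to[0,h]$. Take a finite set $A$ with $\log|A|\ge h$, and a continuous path $(p_t)_{0\le t\le h}$ of probability vectors on $A$ such that $p_t$ has entropy $t$. Put $\fC=E\times(\Lambda\cup\{*\})\times A^\N$. Let $\rho_e\in M(\fC^\Z)$ be the joint law of the following independent processes:
\begin{enumerate}
\item[---] the constant sequence $e$;
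\item[---] the $Q$-process of $T_e$;
\item[---] for each $i\ge1$, an i.i.d.\ sequence with marginal $p_{g_i(e)}$.
\end{enumerate}
The map $e\mapsto\rho_e$ is continuous and injective. The automorphism given by $\rho_e$ is the product of $T_e$ and a Bernoulli shift of entropy $g(e)$. So it is a K-automorphism of entropy $h$.

Apply Lemma~\ref{l:emb} to the map $\xi\mapsto\int\rho_e\,d\xi(e)$ on the simplex of probability measures on $E$. It shows that the $\rho_e$ are the extreme points of an aperiodic face. By Fact~\ref{f:face}, this face is realized by a minimal Cantor system. In any model of this system the entropy function is constant, and every $T_e$ is a factor of an invariant measure. By Proposition~\ref{p:obs}, the model is not asymptotically $h$-expansive.\qed

\subsection{Extensions which live over a face}

To place this example inside a given simplex, we need an extension which is prescribed over a face and trivial over all the other ergodic measures.

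\begin{Prop}\label{p:paint}
Let $Y\subset B^\Z$ be an aperiodic subshift, and let $F$ be a face of $M(Y)$. Let $F\ni\mu\mapsto\la_\mu\in M(Y\times\fC^\Z)$ be a continuous affine map such that $\la_\mu$ projects onto $\mu$. Then it extends to a map on $M(Y)$ with the same properties, for which the projection $\la_\mu\to\mu$ is an isomorphism whenever $\mu$ is ergodic and $\mu\notin F$.
\end{Prop}

\begin{proof}
\emph{Step 1.} We need a finite form of the lifting lemma of \cite{CDS}. For each $\vep>0$ there are $\delta>0$ and $N$ with the following property: if $\mu\in F$, $|w|\ge N$ and $d(\per w,\mu)<\delta$, then some $v\in\fC^{|w|}$ satisfies $d(\per{w,v},\la_\mu)<\vep$.

By compactness and continuity, it suffices to treat a fixed $\mu$ and words $w_j$ with $|w_j|\to\infty$ and $\per{w_j}\to\mu$. Only finitely many clopen sets matter. So we may assume that $\fC$ is finite, and consider only the frequencies of blocks of a fixed length $\ell$. Take $L$ much larger than $\ell$, and then $m$ large. Divide $w_j$ into consecutive pieces of length $L$, and fill the remainder of $v$ arbitrarily. On each piece, independently, draw $v$ from the $\la_\mu$-conditional law of the second coordinate on $[0,L)$ given the first coordinate on $[-m,L+m)$.

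Suppose that a window of length $\ell$ starts at time $t$ and lies inside one piece, at offset $i$. Then $v$ shows a given word $c$ in this window with probability $f_i(\sigma^tw_j^\infty)$, where
$$
f_i(y)=\la_\mu\big(v_{[0,\ell)}=c\ \big|\ y_{[-m-i,\,L+m-i)}\big).
$$
The functions $f_i$ are continuous. By the martingale theorem, $\max_i|f_i-f_0|\to0$ in $L^1(\mu)$ as $m\to\infty$. Hence, if $L$, then $m$, and then $j$ are large, the expected frequency of each pair of $\ell$-blocks $(b,c)$ in $(w_j,v)$ is close to $\int_{[b]}f_0\,d\mu=\la_\mu([b]\times[c])$. Its variance tends to $0$ as $j\to\infty$. So some realization of $v$ is as required.

\emph{Step 2.} A continuous map $\phi_k\colon Y\to\fC$ defines the law $\la^k_\mu$ of $\big(y,(\phi_k(\sigma^ty))_t\big)$, which is continuous and affine in $\mu\in M(Y)$. Starting from a constant $\phi_0$, we construct such maps with
\begin{align}
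d(\la^k_\mu,\la_\mu)&\le2^{-k}\quad\text{for }\mu\in F,\label{p1}\\
d(\la^k_\mu,\la^{k-1}_\mu)&\le2^{2-k}\quad\text{for }\mu\in M(Y).\label{p2}
\end{align}
Suppose that $\phi_{k-1}$ is given, and put $\vep=2^{-k-2}$. We choose $\delta_k\le2^{-k}$ small and then $N_k\ge k$ large. Use Fact~\ref{f:Kr}(b) to cut the points of $Y$ into blocks of length at least $N_k$. Call a block $w$ \emph{good} if $d(\per w,\mu_w)<\delta_k$ for some $\mu_w\in F$. For each good $w$, fix such a $\mu_w$ and a word $v(w)$ given by Step 1. Let $\phi_k$ write $v(w)$ on each good block $w$, and agree with $\phi_{k-1}$ on the other blocks.

To check \eqref{p1}, let $\mu\in F$. By Lemma~\ref{l:blocks}, the block $W$ containing $0$ is good with probability as close to $1$ as we wish, uniformly in $\mu$. Put $\mu'=\EE(\mu_W\,|\,W\text{ is good})\in F$. By \eqref{cut} and affinity, $d(\la^k_\mu,\la_{\mu'})\le3\vep$. Again by \eqref{cut}, $\mu'$ is as close to $\mu$ as we wish, so we can ensure that $d(\la_{\mu'},\la_\mu)\le\vep$.

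To check \eqref{p2}, let $w$ be a good block of some $y\in Y$, and let $v'$ be the word that $\phi_{k-1}$ writes on it. Since $\phi_{k-1}$ is continuous, we can ensure that $d(\per{w,v'},\la^{k-1}_{\mu_w})\le\vep$. Then \eqref{p1} for $k-1$ gives $d(\per{w,v'},\per{w,v(w)})\le2\vep+2^{1-k}$. Applying \eqref{cut} to both processes, we get $d(\la_\mu^k,\la_\mu^{k-1})\le4\vep+2^{1-k}\le2^{2-k}$.

\emph{Step 3.} By \eqref{p2}, the maps $\mu\mapsto\la^k_\mu$ converge uniformly. By \eqref{p1}, the limit extends the given map. Now let $\mu\notin F$ be ergodic, and let $W_k$ be the block of the $k$-th cutting which contains $0$. By the ergodic theorem, $\per{W_k}\to\mu$ almost surely, so $W_k$ is good for only finitely many $k$. Hence $\phi_k(y)$ is eventually constant for $\mu$-a.e.\ $y$. The limit measure is therefore carried by the graph of a function of $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}, {\rm (iv)$\Rightarrow$(i)}]
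Suppose that $\ex K$ is uncountable. By Fact~\ref{f:DS}, we may assume that $K=M(Y)$ for a minimal subshift $Y$ of zero entropy, which is then aperiodic. The space $\ex K$ is Polish, so it contains a homeomorphic copy $C=\{\mu_e\colon e\in E\}$ of $E$. Let $F$ be the face spanned by $C$. Put $\la_{\mu_e}=\mu_e\times\rho_e$, where $\rho_e$ is constructed above with $h=1$. Extend this map to $F$ by integration, and then to $K$ by Proposition~\ref{p:paint}.

The measure $\la_\mu$ is ergodic for every ergodic $\mu$. For $\mu\in C$ this holds because $\rho_e$ is weakly mixing, and for $\mu\notin C$ it holds by the proposition. By Lemma~\ref{l:emb}, the map $\mu\mapsto\la_\mu$ identifies $K$ with an aperiodic face. By Fact~\ref{f:face}, this face is realized by a minimal Cantor system $X$.

We have $h(\la_\mu)=\xi_\mu(C)$, and this function is upper semicontinuous. Indeed, let $\mu_j\to\mu$ and $\xi_{\mu_j}\to\Pi$, as measures on $K$. Then $\Pi$ has barycenter $\mu$, so $\xi_\mu=\int\xi_\nu\,d\Pi(\nu)$. Since $C$ is compact,
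$$
\limsup_j\xi_{\mu_j}(C)\le\Pi(C)\le\xi_\mu(C).
$$
Thus $X$ is a system as in (iii). In any model of $X$, the measures corresponding to $C$ form a compact set, have entropy $1$, and have all the $T_e$ among their factors. By Proposition~\ref{p:obs}, the model is not asymptotically $h$-expansive.
\end{proof}

\section{Simplices with countably many extreme points}\label{s:countable}

The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) of Theorem~\ref{t:A} are clear. The remaining implication (i)$\Rightarrow$(ii) follows by combining Propositions~\ref{p:embed} and~\ref{p:face} below.

\subsection{Embedding as a face}

Let $A$ be a finite alphabet, and let $\beta$ be the uniform Bernoulli measure on $A^\Z$. The following lemma is classical, cf.\ \cite{DGS}.

\begin{Lemma}\label{l:near}
Let $U$ be an open neighbourhood of $\kappa\in M(A^\Z)$. Let $R$ be an aperiodic ergodic automorphism with $h(R)\le h(\kappa)$ and $h(R)<\log|A|$. Then $U$ contains infinitely many measures isomorphic to $R$.
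\end{Lemma}

\begin{proof}
For small $t>0$, the measure $(1-t)\kappa+t\beta$ lies in $U$, has full support, and has entropy greater than $h(R)$. Its Markov approximation $\kappa'$ of a high order has the same properties and is ergodic. By perturbing $\kappa'$ and shrinking $U$, we can exclude any given finite set from $U$. So it is enough to find one measure.

For large $n$, consider all concatenations of words $w$ of length $n$ or $n+1$ for which $\per w$ is close to $\kappa'$. They form a mixing subshift. By the Shannon--McMillan theorem, its entropy is greater than $h(R)$. For large $L$, its words of length $L$ define a mixing shift of finite type all of whose invariant measures lie in $U$. Now apply Fact~\ref{f:Kr}(a).
\end{proof}

Lazar's theorem was used in \cite{DJLQ} to construct retractions onto faces. Here it allows us to keep enough entropy at all points of the simplex while we treat the extreme points one at a time.

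\begin{Prop}\label{p:embed}
Let $\ex K$ be countable, and let $\Phi$ be an aperiodic assignment on $K$ satisfying \eqref{usc}. If $\log|A|>\max h_\Phi$, then there is an affine homeomorphism $\iota$ of $K$ onto a face of $M(A^\Z)$ such that $\iota(p)$ is isomorphic to $\Phi(p)$ for all $p$.
\end{Prop}

\begin{proof}
The coordinates $\kappa(C_j)$ embed $M(A^\Z)$ into the Fr\'echet space $\mathbb R^\N$. Put
$$
\Psi(p)=\{\kappa\in M(A^\Z)\colon h(\kappa)\ge h_\Phi(p)\}.
$$
These sets are closed and convex, and they contain $\beta$. The map $\Psi$ is affine because both entropy functions are affine. It is also lower semicontinuous. Indeed, let $p_j\to p$ and $\kappa\in\Psi(p)$. By \eqref{usc}, $\limsup_jh_\Phi(p_j)\le h(\kappa)$. So there are $t_j\to0$ such that $(1-t_j)\kappa+t_j\beta\in\Psi(p_j)$.

List the extreme points as $e_1,e_2,\dots$. We construct distinct measures $\kappa_j$ isomorphic to $\Phi(e_j)$, and continuous affine selections $\iota_j$ of $\Psi$, such that
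$$
\iota_j(e_i)=\kappa_i\quad\text{for }i\le j,\qquad\sup_{p\in K}d\big(\iota_j(p),\iota_{j-1}(p)\big)\le2^{-j}.
$$
Start with $\iota_0\equiv\beta$. Suppose that $\iota_{j-1}$ is given. Since $h(\iota_{j-1}(e_j))\ge h_\Phi(e_j)$, Lemma~\ref{l:near} provides $\kappa_j\notin\{\kappa_1,\dots,\kappa_{j-1}\}$, isomorphic to $\Phi(e_j)$, with $d(\kappa_j,\iota_{j-1}(e_j))<2^{-j}$. The map
$$
\Psi_j(p)=\overline{\{\kappa\in\Psi(p)\colon d(\kappa,\iota_{j-1}(p))<2^{-j}\}}
$$
is affine and lower semicontinuous, with nonempty closed convex values. The affine map $e_i\mapsto\kappa_i$ is a selection of $\Psi_j$ on the face spanned by $e_1,\dots,e_j$. By Fact~\ref{f:La}, it extends to the required $\iota_j$.

Let $\iota=\lim_j\iota_j$; if $\ex K$ is finite, take the last $\iota_j$. Then $\iota$ is continuous and affine, and $\iota(e_j)=\kappa_j$ for all $j$. By Lemma~\ref{l:emb}, it is a homeomorphism onto a face. Finally, $\iota(p)=\sum_j\xi_p(\{e_j\})\kappa_j$, which is isomorphic to $\Phi(p)$.
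\end{proof}

\subsection{From a face to a subshift}

We now need a symbolic version of Fact~\ref{f:face}. As in \cite{Do2}, we replace the blocks whose statistics are far from the face. The additional point is that the erased symbols can be stored at a uniformly small cost in entropy.

\begin{Prop}\label{p:face}
Every aperiodic face $F$ of $M(A^\Z)$ is realized by a subshift.
\end{Prop}

\begin{proof}
Call a finite-valued process $(f(\sigma^tx))_t$, $x\in A^\Z$, \emph{finitary} if $f$ is locally constant on an open set which has full measure for every $\mu\in F$. Its law is then continuous and affine in $\mu\in F$. Below, all estimates of probabilities hold for every $\mu\in F$.

\emph{Step 1.} For $k\ge0$ we construct a finite alphabet $B_k$, a finitary $B_k$-valued process $z^k$, a map $d_k\colon B_k\to A$ with $x_t=d_k(z^k_t)$, and a finite set $\cG_k$ of words over $B_k$. They will have the following properties:
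\begin{enumerate}
\item[---] some letters of $B_k$ are \emph{flags}, and in each word of $\cG_k$ exactly the first letter is a flag;
\item[---] $z^k$ is almost surely a concatenation of words from $\cG_k$;
\item[---] every large integer is the length of a concatenation of words from $\cG_k$.
\end{enumerate}
We start with $B_0=\cG_0=A$ and $z^0=x$, all letters being flags.

Suppose that the $k$-th objects are given. By Lemma~\ref{l:emb}, the laws of $z^k$ form a face $F_k$. Call a word $w$ over $B_k$ \emph{good} if the $(k+1)$-block distribution of $\per w$ is at distance less than $2^{-k}$ from that of some measure in $F_k$. Choose $0<\vep_k\le2^{-k-2}$, with $\vep_k\le\vep_{k-1}/2$ if $k\ge1$, such that
\begin{equation}\label{eps}
H(2\vep_k)+2\vep_k\log|B_k|\le2^{-k}.
\end{equation}
For every large $n$ there is a good concatenation $g_n$ of words from $\cG_k$ which has length $n$. To get one, take a long segment between two flags in a generic sequence of an ergodic measure from $F_k$, and append a concatenation of bounded length.

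Choose a large $N\ge(k+1)/\vep_k$. By Fact~\ref{f:Kr}(b) and the aperiodicity of $F$, there is a clopen set which almost every $x$ visits infinitely often in both directions, with gaps of at least $4N$. Subdivide each gap, by a fixed rule, into parts of length between $3N/2$ and $5N/2$. Then move every cut forward to the nearest flag of $z^k$. For large $N$, this is a finitary cutting of $z^k$ into blocks of length between $N$ and $3N$. By Lemma~\ref{l:blocks}, we may assume that the block containing $0$ is bad, that is, not good, with probability less than $\vep_k$.

Put $B_{k+1}=B_k\times(B_k\sqcup\{*\})\times\{0,1\}$, and define the three rows of $z^{k+1}$ as follows:
\begin{enumerate}
\item[---] the first row is $z^k$, with each bad block of length $n$ replaced by $g_n$;
\item[---] the second row equals $z^k$ on the bad blocks and $*$ elsewhere;
\item[---] the third row has $1$ at the beginning of each block and $0$ elsewhere.
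\end{enumerate}
The symbol $z^{k+1}_t$ determines $z^k_t$, which defines $d_{k+1}$. The new flags are the letters with third coordinate $1$. Let $\cG_{k+1}$ consist of all words of length between $N$ and $3N$ whose first row is a good concatenation of words from $\cG_k$ and whose third row is $10\dots0$. This completes the induction.

\emph{Step 2.} Let $B_\infty$ be the inverse limit of the sets $B_k$ under the first-coordinate maps, and let $\pi_k$ denote the projections onto $B_k$. We have $\PP(\pi_jz^{j+1}_0\ne z^j_0)<\vep_j$. By the Borel--Cantelli lemma, for each $k$ and $t$ the symbol $\pi_kz^j_t$ is almost surely eventually constant in $j$. This defines a $B_\infty$-valued process $z^\infty$ with
\begin{equation}\label{close}
\PP(\pi_kz^\infty_0\ne z^k_0)\le2\vep_k.
\end{equation}
By \eqref{close}, the law of $z^\infty$ is continuous in $\mu\in F$. Also, almost surely $x_t=d_k(\pi_kz^\infty_t)$ for all large $k$. So $x\mapsto z^\infty$ is an isomorphism for each $\mu\in F$, with an inverse that does not depend on $\mu$. It therefore induces an affine homeomorphism of $F$ onto a compact set $F_\infty$, preserving isomorphism types.

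\emph{Step 3.} Let $Y$ be the set of those $y\in B_\infty^\Z$ for which $\pi_ky$ is a concatenation of words from $\cG_k$, for every $k$. It is closed and invariant. Since $\pi_kz^j$ is such a concatenation whenever $j\ge k$, we have $F_\infty\subset M(Y)$.

Conversely, let $\nu\in M(Y)$. The flags of $\pi_{k+1}y$ cut $\pi_ky$ into good words of length at least $(k+1)/\vep_k$. By \eqref{cut} and the convexity of $F_k$, the $(k+1)$-block distribution of $\pi_k\nu$ is within $2^{-k}+2\vep_k$ of that of a measure in $F_k$. By \eqref{close}, it is then within $2^{-k}+(4k+6)\vep_k$ of that of a measure in $\pi_kF_\infty$. Letting $k\to\infty$, we get $\nu\in F_\infty$. Thus $Y$ realizes $F$. In particular, $Y$ is aperiodic.

Finally, consider the two rows added in passing from $B_k$ to $B_{k+1}$. For every $\nu\in M(Y)$, the first of them differs from $*$ with probability at most $\vep_k+2\vep_{k+1}\le2\vep_k$. The second equals $1$ with probability at most $\vep_k$. By \eqref{eps}, their joint entropy is at most $2^{1-k}$. Hence
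$$
h(\nu)-h(\pi_k\nu)\le2^{2-k}\qquad\text{for all }\nu\in M(Y).
$$
By Fact~\ref{f:ahe}(c), $Y$ is asymptotically $h$-expansive. By Fact~\ref{f:ahe}(d), it has a model which is a subshift.
\end{proof}

\section{Concluding remarks and open problems}

Theorem~\ref{t:A} decides when the entropy function is the only obstruction. It does not describe the symbolic assignments on a simplex with uncountably many extreme points. For constant entropy, the proof of Proposition~\ref{p:obs} suggests a candidate for such a description.

\begin{Question}
Let $X$ be an aperiodic zero-dimensional system whose entropy function is a finite constant. Assume that there is a sequence $s(n)=o(n)$ such that every ergodic measure has a finite generator with $I_n\le s(n)$ for all large $n$. Does $X$ have a model which is a subshift?
\end{Question}

Our obstruction uses the exact preservation of entropy, so it says nothing about symbolic extensions of larger entropy.

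\begin{Question}
Does the entropy function of an aperiodic zero-dimensional system determine whether the system has a model which is a topological factor of a subshift?
\end{Question}

\end{document}
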